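# Monotone quasi-Trefftz schemes of arbitrary order for linear and fully nonlinear elliptic problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Monotone schemes obey a discrete maximum principle and converge to viscosity solutions, but their truncation error is at best of second order. Quasi-Trefftz methods ask for accuracy only on approximate solutions of the PDE. We prove that this weaker requirement removes the order barrier.

For uniformly elliptic fully nonlinear equations, convex or not, and for every degree $p\ge2$, we construct a local monotone scheme on arbitrary point clouds in Lipschitz domains of $\mathbb R^d$. It converges to the viscosity solution whenever the comparison principle holds. Its maximum-norm error is $O(h^{p-1})$ for solutions of class $C^{p+1}$, and $O(\exp(-h^{-\theta}))$ for analytic solutions if $p$ grows as $h$ decreases. For linear diffusion–advection–reaction equations we obtain an M-matrix scheme of the same algebraic order, in which each node has at most $2p+1$ neighbours in two dimensions and $(p+1)^2$ in three.

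## 1 Introduction

### 1.1 Motivation for monotone quasi-Trefftz schemes

A quasi-Trefftz method approximates the solution of a PDE by polynomials that satisfy the equation up to a small residual. Imbert-Gérard, Moiola, Perinati and Stocker [13] developed this idea for linear operators with smooth coefficients. They showed that $O(p^{d-1})$ such polynomials of degree $p$ approximate smooth solutions to the same order as all $O(p^d)$ polynomials, and used them in a discontinuous Galerkin scheme for diffusion–advection–reaction problems. Later work treats general scalar operators [12], weaker norms [17], equations of mixed type [24] and, in the related embedded Trefftz form, the Navier–Stokes equations [27].

In these methods the gain is a smaller algebraic system. We show that the same idea also reconciles high order with the maximum principle, even for fully nonlinear equations.

A scheme is *monotone* if it gives the value at each node as a nondecreasing function of the values at the other nodes. This is the standard route to discrete maximum principles [2] and to convergence to viscosity solutions [1, 5, 15, 22]. It comes with a classical barrier. Suppose that $\omega_y\ge0$ and that
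$$\sum_{y\neq x}\omega_y\,\big(v(y)-v(x)\big)=\Delta v(x)$$
for all quartic polynomials $v$. The choice $v(z)=|z-x|^4$ forces all weights to vanish, which is absurd. For this reason the truncation error of a monotone scheme is at most of second order [21, 23].

For certain linear equations on Cartesian grids, there are schemes of order four and six with a maximum principle [4, 8, 18]. The HODIE [19] and FLAME [29] constructions reach any order of consistency by using the equation itself, but do not guarantee positive weights. On point clouds, positive stencils are available at low order [25]. For linear parabolic equations, positive formulas of any order are given by cubature on Wiener space [20].

For fully nonlinear equations, higher order has been obtained by giving up monotonicity. Examples are filtered schemes [10], Galerkin methods under a Cordes condition [26] or near a smooth solution [3], and minimal residual methods [11].

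To our knowledge, no monotone scheme of arbitrary order is known for general linear elliptic Dirichlet problems, and none of order above two for general fully nonlinear ones.

### 1.2 The contributions of this paper

Consider $F[u]=0$ in $\Omega$ with $u=g$ on $\partial\Omega$. Our scheme has one unknown $U(x)$ per node. It sets $U(x)$ equal to the largest value at $x$ of a polynomial $q$ of degree $p$ such that

- $F[q]\le0$ at finitely many points near $x$;
- $q\le U$ at the neighbouring nodes;
- $q\le g$ at nearby boundary points.

This rule is clearly monotone. The difficulty is that a polynomial of high degree might overshoot between the nodes. In Section 2 we exclude this by a maximum principle for polynomials, whose hypotheses are imposed at finitely many points. It holds up to a Lipschitz boundary, with a stencil radius that is a power of $p$ times the node spacing.

After stating the problem in Section 3, we analyse the scheme in Section 4. Theorem 4.3 gives unique solvability, a discrete comparison principle and a maximum-norm quasi-optimality estimate with a constant independent of $p$. Theorem 4.4 deduces arbitrary algebraic orders and exponential convergence. Theorem 4.5 proves convergence to viscosity solutions with no smoothness assumption on the solution. In Section 5 we return to linear equations and to the spaces of [13], and construct M-matrix schemes of any order.

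Several ingredients are borrowed. The scheme is a local, finite-dimensional version of Perron's method. Optimization over polynomial subsolutions is used globally in optimal control [16]. The boundary argument in the appendix adapts the iteration of De Silva and Savin [7], and the proof of Theorem 4.5 follows Barles and Souganidis [1]. The weights in Section 5 are obtained as in Tchakaloff's theorem [28].

## 2 A maximum principle for polynomials

### 2.1 Definitions and notation

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and fix $0<\lambda\le\Lambda$. Let $\mathcal K$ be the set of symmetric matrices with eigenvalues in $[\lambda,\Lambda]$. Define
$$
\mathcal Pw:=\max_{K\in\mathcal K}(-K:D^2w),\qquad
\mathcal L^+w:=\max_{K\in\mathcal K,\ |\beta|\le\Lambda,\ 0\le\sigma\le\Lambda}\big(-K:D^2w+\beta\cdot\nabla w+\sigma w\big),
\tag{2.1}
$$
and $\mathcal L^-w:=-\mathcal L^+(-w)$, which is the corresponding minimum.

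We write $\mathbb P^p$ for the polynomials of degree at most $p$, and always assume $p\ge2$. The Taylor polynomial of degree $k$ of $v$ at $x$ is $\mathsf T^k_xv$. The supremum norm on a set $D$ is $\|\cdot\|_D$. Unless stated otherwise, the positive constants $c$, $C$ and the exponents $\gamma,\gamma_i$ depend only on $d,\lambda,\Lambda$ and $\Omega$.

### 2.2 Point clouds, patches and stencils

**Definition 2.1 (Point cloud).** A finite set $X\subset\Omega$ is a *cloud of spacing $h$* if $\operatorname{dist}(X,\partial\Omega)\ge h$ and every ball of radius $2h$ contained in $\Omega$ meets $X$.

No symmetry or separation of the nodes is required. Any finite subset of $\Omega$ that meets all balls of radius $h$ in $\Omega$ becomes a cloud after deleting the points closer than $h$ to the boundary.

There is $r_\star\in(0,\frac12]$ with the following property. For every small $H$, each $x\in\Omega$ has an open *patch* $D_x$ that is star-shaped with respect to a ball $B_{r_\star H}(o)$ and satisfies
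$$
\Omega\cap B_H(x)\subset D_x\subset\Omega\cap B_{H/r_\star}(x).\tag{2.2}
$$
If $B_H(x)\subset\Omega$, we take this ball. Otherwise we place the origin at a boundary point within distance $H$ of $x$. In suitable coordinates $\Omega$ is locally $\{z_d>\zeta(z')\}$, where $\zeta$ has Lipschitz constant $L\ge1$. We take $D_x=\{|z'|<2H,\ \zeta(z')<z_d<8LH\}$, which is star-shaped with respect to $B_H(6LHe_d)$.

Let $\varrho$ be the distance to $\partial D_x$. For $z\in\overline{D_x}$ and $t\in[0,1]$ put $z_t:=(1-t)z+to$. By star-shapedness,
$$
\varrho(z_t)\ge(1-t)\varrho(z)+tr_\star H,\qquad |z_t-z_{t'}|\le 2|t-t'|H/r_\star.\tag{2.3}
$$

On a convex body $Q$, Markov's inequality [30] states that $\|\nabla w\|_Q\le4p^2\|w\|_Q/\operatorname{width}(Q)$ for $w\in\mathbb P^p$. Applied to the convex hull of a point of $D_x$ and $B_{r_\star H}(o)$, it gives the first of the bounds
$$
\|\nabla w\|_{D_x}\le\frac{Cp^2}{H}\|w\|_{D_x},\qquad
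|w(y)-w(z)|\le Cp^2\,\frac{|y-z|}{H}\,\|w\|_{D_x}.\tag{2.4}
$$
The second holds for $z\in\overline{D_x}$ and $|y-z|\le p^{-2}H$. It follows by iterating the first in the Taylor expansion of $w$ at $z$.

Given a cloud of spacing $h$ and a degree $p$, we set
$$
H:=p^{\gamma_1}h,\qquad \ell:=p^{-\gamma_2}H,\qquad\text{and assume}\qquad H\le p^{-\gamma_2}.\tag{2.5}
$$
The exponent $\gamma_1$ is fixed in Theorem 2.2, and $\gamma_2$ is then taken large. Since $p\ge2$, increasing $\gamma_2$ also enforces any fixed smallness condition on $H$. We use this finitely many times without further comment.

To each node $x\in X$ we attach three finite sets:

- the *neighbours* $X_x:=(X\cap D_x)\setminus B_{H/2}(x)$;
- *boundary points* $\Gamma_x\subset\partial D_x\cap\partial\Omega$, such that every point of $\partial D_x\cap\partial\Omega$ is within distance $\ell$ of $\Gamma_x$;
- *collocation points* $Z_x\subset D_x$, such that every point of $D_x$ is within distance $\ell$ of $Z_x$.

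The sets $\Gamma_x$ and $Z_x$ carry no unknowns. Their sizes can be bounded by a power of $p$, independently of $h$.

We shall use the quadratic polynomial $\chi(z):=1+(r_\star^{-2}-H^{-2}|z-x|^2)/(d\lambda)$. On $\overline{D_x}$ it satisfies
$$
1\le\chi\le C,\qquad -H^2K:D^2\chi\ge2\quad(K\in\mathcal K),\qquad H^2\mathcal L^-\chi\ge2-CH\ge1.\tag{2.6}
$$
If $\mathcal Pw\ge0$ in $D_x$, then $w+\varepsilon\chi$ has no interior minimum for $\varepsilon>0$. Hence $w$ attains its minimum on $\partial D_x$.

### 2.3 The maximum principle

**Theorem 2.2.** There are $\gamma_0,\gamma_1>0$ such that the following holds for all $p\ge2$, $x\in X$, $w\in\mathbb P^p$ and $\eta\ge0$. If
$$
H^2\mathcal Pw\ge-\eta\ \text{ in }D_x,\qquad w\ge-\eta\ \text{ on }X_x\cup(\partial D_x\cap\partial\Omega),
$$
then
$$
w(x)\ge p^{-\gamma_0}\|w\|_{D_x}-C\eta.
$$

*Proof.* By (2.6), $w+\eta\chi$ satisfies the hypotheses with $\eta=0$, and the conclusion for this polynomial implies the conclusion for $w$. So let $\eta=0$. Rescale to $H=1$, write $D=D_x$, and normalize $\|w\|_D=1$. The node spacing is now $\tau:=p^{-\gamma_1}$. By Definition 2.1 and (2.2), $\varrho(x)\ge\tau$.

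We first bound the negative part of $w$. Let $z\in\partial D\setminus\partial\Omega$, so that $|z-x|\ge1$ by (2.2). For $t=2\tau/r_\star$, the ball $B_{2\tau}(z_t)$ lies in $D$ by (2.3). It therefore contains a node $y$, and $|y-z|\le C\tau$. If $\gamma_1$ is large, then $C\tau\le p^{-2}\le\frac14$. Thus $y\in X_x$, and (2.4) gives $w(z)\ge-Cp^2\tau$. On the rest of $\partial D$ we have $w\ge0$. Since $w$ attains its minimum on $\partial D$,
$$
w\ge-Cp^2\tau\quad\text{in }D.\tag{2.7}
$$

For large $\gamma_1$ the right-hand side exceeds $-1$. The normalization then gives a point $z\in\overline D$ with $w(z)=1$. Apply (2.3) with $t$ a small multiple of $p^{-2}$, and then (2.4). We find that $2w\ge1$ on a ball in $D$ of radius $\rho=cp^{-2}\le r_\star$.

Let $c_*$ and $\gamma$ be the constants of Lemma A.2, which do not depend on $\gamma_1$. Choose $\gamma_1$ so large that $2Cp^{2-\gamma_1}\le c_*\rho^\gamma$ for every $p\ge2$, with $C$ from (2.7). Also $\partial D\cap B_1(x)\subset\partial\Omega$, so $w\ge0$ on this set. Lemma A.2 applies to $2w$ and yields
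$$
w(x)\ge\tfrac12c_*(\rho\tau)^\gamma\ge p^{-\gamma_0}
$$
for a suitable $\gamma_0$. ∎

The positive margin in Theorem 2.2 lets us sample the hypotheses and add lower-order terms.

**Corollary 2.3.** Let $\gamma_2$ be large enough. If $w\in\mathbb P^p$ satisfies
$$
H^2\mathcal L^+w\ge-p^{-\gamma_2}\|w\|_{D_x}\ \text{ on }Z_x,\qquad w\ge0\ \text{ on }X_x\cup\Gamma_x,
$$
then $w(x)\ge0$.

*Proof.* We have $\mathcal Pw\ge\mathcal L^+w-\Lambda(|\nabla w|+|w|)$. By (2.4) and (2.5), it follows that $H^2\mathcal Pw\ge-Cp^{2-\gamma_2}\|w\|_{D_x}$ on $Z_x$.

The expression $\mathcal Pw$ is a Lipschitz function of $D^2w$. By (2.4), $H^2D^2w$ changes by at most $Cp^{6-\gamma_2}\|w\|_{D_x}$ over a distance $\ell$. Likewise $w\ge-Cp^{2-\gamma_2}\|w\|_{D_x}$ on $\partial D_x\cap\partial\Omega$.

Theorem 2.2 applies with $\eta=Cp^{6-\gamma_2}\|w\|_{D_x}$ and gives
$$
w(x)\ge\big(p^{-\gamma_0}-Cp^{6-\gamma_2}\big)\|w\|_{D_x}.
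$$
For large $\gamma_2$ this is nonnegative for all $p\ge2$. ∎

## 3 Fully nonlinear elliptic equations

Let $F$ be a continuous function of a point of $\overline\Omega$, a real number, a vector and a symmetric matrix. Write $F[w](z):=F(z,w(z),\nabla w(z),D^2w(z))$. We assume that $F$ is uniformly elliptic, in the sense that
$$
\mathcal L^-(v-w)\le F[v]-F[w]\le\mathcal L^+(v-w)\quad\text{on }\overline\Omega\tag{3.1}
$$
for all $C^2$ functions $v,w$. Given $g\in C(\partial\Omega)$, we consider
$$
F[u]=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.\tag{3.2}
$$

The main examples are the Isaacs operators
$$
F[w]=\inf_a\sup_b\big(-K^{ab}:D^2w+\beta^{ab}\cdot\nabla w+\sigma^{ab}w-f^{ab}\big),\tag{3.3}
$$
with bounded equicontinuous data and coefficients as in (2.1). They include Bellman operators, where the infimum is absent, and linear operators. We assume neither convexity of $F$ nor a Cordes condition.

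Only Theorem 4.5 needs the *comparison principle*: a bounded upper semicontinuous viscosity subsolution lies below a bounded lower semicontinuous viscosity supersolution whenever it does so on $\partial\Omega$. This holds, for example, for (3.3) with uniformly Lipschitz data [6, 14].

## 4 Monotone discretization

### 4.1 Formulation

For $V\in\mathbb R^X$ and $x\in X$, define the set of *admissible polynomials*
$$
\mathcal Q_x(V):=\big\{q\in\mathbb P^p\ \big|\ F[q]\le0\text{ on }Z_x,\quad q\le V\text{ on }X_x,\quad q\le g\text{ on }\Gamma_x\big\},
$$
and set
$$
SV(x):=\sup_{q\in\mathcal Q_x(V)}q(x).
$$
The scheme is:
$$
\text{Find }U\in\mathbb R^X\text{ such that}\quad U=SU.\tag{4.1}
$$

The value $SV(x)$ is a nondecreasing function of the values of $V$ on $X_x$, and $x\notin X_x$. The scheme is therefore monotone. It is also local: for fixed $p$, the equation at $x$ involves $V$, $F$ and $g$ only within distance $O(h)$ of $x$.

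### 4.2 Well-posedness, stability, quasi-optimality

**Lemma 4.1 (Local comparison).** Let $q\in\mathbb P^p$, $V\in\mathbb R^X$, $x\in X$ and $\eta\ge0$.

(a) If $H^2F[q]\le\eta$ on $Z_x$, $q\le V+\eta$ on $X_x$ and $q\le g+\eta$ on $\Gamma_x$, then $SV(x)\ge q(x)-C\eta$.

(b) If $H^2F[q]\ge-\eta$ on $Z_x$, $q\ge V-\eta$ on $X_x$ and $q\ge g-\eta$ on $\Gamma_x$, then $SV(x)\le q(x)+C\eta$.

In particular, $SV(x)$ is finite.

*Proof.* (a) By (3.1) and (2.6), $F[q-\eta\chi]\le F[q]-\eta\mathcal L^-\chi\le0$ on $Z_x$. Since $\chi\ge1$, the polynomial $q-\eta\chi$ is admissible.

(b) Let $q'\in\mathcal Q_x(V)$ and $w:=q+\eta\chi-q'$. Then $w\ge0$ on $X_x\cup\Gamma_x$. On $Z_x$,
$$
\mathcal L^+w\ge F[q+\eta\chi]-F[q']\ge F[q]+\eta\mathcal L^-\chi\ge0.
$$
Corollary 2.3 gives $w(x)\ge0$, that is, $q'(x)\le q(x)+\eta\chi(x)$.

Finiteness follows from (a) and (b) with $q=0$ and $\eta$ large. ∎

Translate coordinates so that $\Omega\subset\{z_1>0\}$, and put $\phi(z):=C_0-e^{\mu z_1}$. We choose $\mu>0$ with $\lambda\mu^2-\Lambda\mu\ge1$, and then $C_0$ large. On $\overline\Omega$ this gives
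$$
1\le\phi\le C,\qquad\mathcal L^-\phi\ge1.
$$
Let $\|V\|_\phi:=\max_X|V|/\phi$. This norm is uniformly equivalent to $\|\cdot\|_X$.

**Lemma 4.2 (Barrier).** For each $x\in X$ there is a quadratic polynomial $\psi$ such that
$$
\psi(x)=\phi(x)-cH^2,\qquad\psi\ge\phi\ \text{ on }X_x,\qquad\psi\ge\tfrac12\ \text{ and }\ \mathcal L^-\psi\ge\tfrac14\ \text{ on }\overline{D_x}.
$$
Consequently, for all $V\in\mathbb R^X$ and $t\ge0$,
$$
S(V+t\phi)\le SV+t(\phi-cH^2).\tag{4.2}
$$

*Proof.* Take
$$
\psi:=\mathsf T^2_x\phi+\vartheta\big(|z-x|^2-H^2/8\big),\qquad \vartheta:=\frac1{4d\Lambda}.\tag{4.3}
$$
On $X_x$ we have $|z-x|^2\ge H^2/4$, so $\psi\ge\phi+\vartheta H^2/8-CH^3\ge\phi$. On $\overline{D_x}$ we have $\psi\ge1-CH^2$ and $\mathcal L^-\psi\ge1-2d\Lambda\vartheta-CH$. This proves the first assertion.

Now let $q\in\mathcal Q_x(V+t\phi)$. On $Z_x$ we have $F[q-t\psi]\le F[q]-t\mathcal L^-\psi\le0$. Moreover $q-t\psi\le V$ on $X_x$ and $q-t\psi\le g$ on $\Gamma_x$. Hence $q-t\psi\in\mathcal Q_x(V)$, so $q(x)\le SV(x)+t\psi(x)$. ∎

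**Theorem 4.3.** Assume (3.1). Let $X$ be any cloud of spacing $h$, and let $p\ge2$ satisfy (2.5).

(i) The map $S$ is a contraction in $\|\cdot\|_\phi$ with factor $1-cH^2$. The scheme (4.1) has a unique solution, and $\|U\|_X\le C(\|g\|_{\partial\Omega}+\|F[0]\|_\Omega)$.

(ii) If $V\le SV$ then $V\le U$, and if $V\ge SV$ then $V\ge U$. The solution is nondecreasing in $g$ and nonincreasing in $F$. If $F$ vanishes on constants, then $\min g\le U\le\max g$.

(iii) For every $u\in C(\overline\Omega)$ with $u=g$ on $\partial\Omega$,
$$
\|u-U\|_X\le C\max_{x\in X}\ \inf_{q\in\mathbb P^p}\Big(H^{-2}\|u-q\|_{D_x}+\|F[q]\|_{Z_x}\Big).\tag{4.4}
$$

The constants are independent of $h$, $p$ and $X$.

*Proof.* **Contraction.** Let $t=\|V-V'\|_\phi$. Monotonicity and (4.2) give
$$
SV\le S(V'+t\phi)\le SV'+t(1-cH^2)\phi,
$$
and we may exchange $V$ and $V'$. Banach's theorem provides a unique fixed point $U$, together with the estimate
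$$
\|V-U\|_X\le CH^{-2}\|V-SV\|_X\qquad\forall V\in\mathbb R^X.\tag{4.5}
$$

**Comparison.** If $V\le SV$, the iterates $S^nV$ increase to $U$. The reverse case is the same. Increasing $g$ or decreasing $F$ enlarges each $\mathcal Q_x(V)$, so it increases $S$, and hence $U$.

If $F$ vanishes on constants, apply Lemma 4.1 with $\eta=0$ and constant $q$. It shows that $V=\max g$ satisfies $SV\le V$, and that $V=\min g$ satisfies $SV\ge V$.

**Stability.** Let $t=2\|g\|_{\partial\Omega}+4\|F[0]\|_\Omega$. By (3.1) and Lemma 4.2, $F[-t\psi]\le0\le F[t\psi]$ on $Z_x$ and $|g|\le t\psi$ on $\Gamma_x$. Lemma 4.1 with $\eta=0$ and $q=\pm t\psi$ gives $S(t\phi)\le t\phi$ and $S(-t\phi)\ge-t\phi$. Therefore $|U|\le t\phi$.

**Quasi-optimality.** Let $V=u|_X$ and $q\in\mathbb P^p$. Both parts of Lemma 4.1 apply with $\eta=\|u-q\|_{D_x}+H^2\|F[q]\|_{Z_x}$. They give $|V(x)-SV(x)|\le C\eta$. Take the infimum over $q$ and insert the result in (4.5). ∎

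The right-hand side of (4.4) measures how well $u$ is approximated by polynomials with a small residual, that is, by quasi-Trefftz polynomials. No accuracy is required on functions that are far from solving the equation. This is why the barrier of Section 1.1 does not apply.

### 4.3 Convergence rates

For $s=k+\alpha$ with $k$ an integer and $\alpha\in(0,1]$, let $C^s(\overline\Omega)$ be the space of restrictions of $C^{k,\alpha}(\mathbb R^d)$ functions.

**Theorem 4.4 (Arbitrary order and exponential convergence).** Under the assumptions of Theorem 4.3, let $u$ be a classical solution of (3.2).

(a) If $u\in C^s(\overline\Omega)$ with $2<s\le p+1$, then
$$
\|u-U\|_X\le C_s\,(p^{\gamma_1}h)^{s-2}\,\|u\|_{C^s(\overline\Omega)},
$$
where $C_s$ depends only on $s,d,\lambda,\Lambda,\Omega$. In particular, for fixed $p$ and $u\in C^{p+1}(\overline\Omega)$, the error is $O(h^{p-1})$.

(b) Let $u$ be analytic in a neighbourhood of $\overline\Omega$. Put $\theta:=1/(\gamma_1+\gamma_2)$ and $p:=\lfloor h^{-\theta}\rfloor$. Then, for all sufficiently small $h$,
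$$
\|u-U\|_X\le\exp(-h^{-\theta}).
$$

*Proof.* Since $F[u]=0$, (3.1) gives
$$
|F[q]|\le C\big(|D^2(u-q)|+|\nabla(u-q)|+|u-q|\big).
$$

For (a), take $q=\mathsf T^k_xu$ in (4.4), noting that $k\le p$. Taylor's theorem for an extension of $u$ gives $\|D^j(u-q)\|_{D_x}\le C_sH^{s-j}\|u\|_{C^s}$ for $j=0,1,2$.

For (b), the choice of $p$ satisfies (2.5), and $H\to0$ as $h\to0$. Take $q=\mathsf T^p_xu$. By Cauchy's estimates there is a constant $C_u$ such that $\|D^j(u-q)\|_{D_x}\le C_u^{p+1}H^{p+1-j}$ for $j=0,1,2$ and small $H$. The error is thus at most $CC_u^{p+1}H^{p-1}$. For small $h$ this is below $e^{-p-1}$. ∎

### 4.4 Convergence to viscosity solutions

**Theorem 4.5.** Assume (3.1) and the comparison principle. Let $U_n$ solve (4.1) on clouds $X_n$ with degrees $p_n\ge2$. Suppose that (2.5) holds and $H_n\to0$. Then (3.2) has a unique viscosity solution $u\in C(\overline\Omega)$, and $\|u-U_n\|_{X_n}\to0$.

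*Proof.* Extend $U_n$ by $g$ to $Y_n:=X_n\cup\partial\Omega$. For $z\in\overline\Omega$, let $\overline u(z)$ be the supremum of $\limsup U_n(y_n)$ over all sequences $y_n\in Y_n$ tending to $z$. Define $\underline u$ in the same way with infimum and $\liminf$. These functions are bounded by Theorem 4.3(i), and they are upper and lower semicontinuous respectively.

**The equation.** Let $\varphi$ be $C^2$ near $z_0\in\overline\Omega$. Suppose that $\overline u-\varphi$ has a local maximum at $z_0$ relative to $\overline\Omega$, with value zero. We claim that
$$
F[\varphi](z_0)>0\quad\Longrightarrow\quad z_0\in\partial\Omega\ \text{ and }\ \overline u(z_0)\le g(z_0).\tag{4.6}
$$

Suppose instead that $F[\varphi](z_0)>0$ and that either $z_0\in\Omega$ or $\varphi(z_0)>g(z_0)$. Adding $|z-z_0|^4$ to $\varphi$ makes the maximum strict. Along a subsequence, $U_n-\varphi$ attains its maximum over the points of $Y_n$ in a fixed small closed ball about $z_0$ at points $x_n\to z_0$, with maximum values $\kappa_n\to0$. Our assumption on $z_0$ forces $x_n\in X_n$ for large $n$. Put
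$$
q_n:=\mathsf T^2_{x_n}\varphi+\kappa_n+\vartheta\big(|z-x_n|^2-H_n^2/8\big).
$$
For small fixed $\vartheta>0$ and large $n$, the following hold:

- $F[q_n]\ge0$ on $D_{x_n}$, by the continuity of $F$.
- $q_n\ge\varphi+\kappa_n\ge U_n$ at the neighbours of $x_n$, since the Taylor remainder is $o(H_n^2)$.
- $q_n\ge g$ on $\Gamma_{x_n}$, since either this set is empty or $\varphi(z_0)>g(z_0)$.

Lemma 4.1(b) with $\eta=0$ gives $U_n(x_n)\le q_n(x_n)=U_n(x_n)-\vartheta H_n^2/8$. This contradiction proves (4.6). In particular, $\overline u$ is a viscosity subsolution in $\Omega$.

**The boundary condition.** Fix $\xi\in\partial\Omega$. As $\Omega$ is Lipschitz, there is $\kappa\in(0,1)$ such that, for every small $r$, some $y$ with $|y-\xi|=r$ satisfies $B_{\kappa r}(y)\cap\Omega=\emptyset$. Let
$$
G_r:=\max_{\partial\Omega\cap\overline B_{3r}(\xi)}g,\qquad
m_r:=r+\max_{\overline\Omega\cap\overline B_{3r}(\xi)}(\overline u-G_r)_+.
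$$
With $\nu=d\Lambda/\lambda$, define
$$
\varphi(z):=G_r+m_r\,b(|z-y|/r),\qquad b(s):=\frac{\kappa^{-\nu}-s^{-\nu}}{\kappa^{-\nu}-2^{-\nu}}.
$$
By (3.1) and (A.1), on $\overline\Omega\cap\overline B_{2r}(y)$ and for all $t\ge0$,
$$
F[\varphi+t]\ge cm_rr^{-2}-Cm_rr^{-1}-\Lambda\|g\|_{\partial\Omega}-\|F[0]\|_\Omega.
$$
Since $m_r\ge r$, this is positive for small $r$.

Suppose that $\overline u-\varphi$ has a positive maximum $t$ on this set. It is not attained on $\partial B_{2r}(y)$, where $\varphi=G_r+m_r\ge\overline u$. By (4.6), applied to $\varphi+t$, it is attained at a point of $\partial\Omega$ where $\overline u\le g\le G_r\le\varphi$. This is a contradiction. Hence
$$
\overline u(\xi)\le\varphi(\xi)=G_r+b(1)m_r.
$$
Letting $r\to0$ gives $\overline u(\xi)-g(\xi)\le b(1)\,(\overline u(\xi)-g(\xi))_+$. Since $b(1)<1$, we obtain $\overline u(\xi)\le g(\xi)$.

**Conclusion.** The same arguments, with signs reversed and Lemma 4.1(a), show that $\underline u$ is a supersolution with $\underline u\ge g$ on $\partial\Omega$. The comparison principle gives $\overline u\le\underline u$. So the two limits coincide with a continuous viscosity solution, and the convergence is uniform. Uniqueness also follows from the comparison principle. ∎

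**Remark 4.6 (Computation).** If $F$ is convex, evaluating $SV(x)$ is a convex program in $\dim\mathbb P^p$ variables. For a Bellman operator with finitely many controls it is a linear program. By Theorem 4.3(ii), the whole scheme is then one sparse linear program: maximize $\sum_xV(x)$ subject to $V(x)\le q_x(x)$ and $q_x\in\mathcal Q_x(V)$. For nonconvex $F$ the local problems have size independent of $h$, but they are in general nonconvex.

**Remark 4.7 (Monge–Ampère equation).** For convex $u$, the equation $\det D^2u=f>0$ has the Bellman form [9]
$$
\sup_{K\ge0,\ \operatorname{tr}K=1}\big(-K:D^2u+d(f\det K)^{1/d}\big)=0.
$$
The supremum is attained at a multiple of $(D^2u)^{-1}$. A uniformly convex solution in $C^2(\overline\Omega)$ therefore also solves the equation restricted to $K\ge\lambda I$, for small $\lambda$. Given such a $\lambda$, Theorem 4.4 provides monotone schemes of any order for smooth solutions of this equation.

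## 5 Linear quasi-Trefftz discretization

The map $S$ is in general nonlinear even when $F$ is linear. We now construct a linear scheme for
$$
\mathcal Lu:=-K:D^2u+\beta\cdot\nabla u+\sigma u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.
$$
The coefficients satisfy the bounds in (2.1) on $\overline\Omega$. They and $f$ are restrictions of functions with bounded continuous derivatives up to order $p-1$ on $\mathbb R^d$. The diffusion–advection–reaction operator of [13] takes this form after expanding the divergence, provided the resulting zero-order coefficient is nonnegative. In this section $p$ is fixed, and $C_p$ may depend on $p$ and on the coefficients.

The quasi-Trefftz space at a node $x$ is
$$
\mathbb{QT}^p_f(x):=\big\{v\in\mathbb P^p\ \big|\ D^{\mathbf i}(\mathcal Lv-f)(x)=0\quad\forall\,|\mathbf i|\le p-2\big\}.
$$
We use three facts from [13, §2].

1. If $u$ is a solution of class $C^{p+1}$, then $\mathsf T^p_xu\in\mathbb{QT}^p_f(x)$.
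2. The coefficients of $(z-x)^{\mathbf k}$ with $k_1\le1$, called the Cauchy data, can be prescribed freely. The others follow, in order of increasing degree, from a linear recursion that divides only by $K_{11}(x)\ge\lambda$ and by integers.
3. The dimension of $\mathbb{QT}^p_0(x)$ is $N_{d,p}=\binom{p+d}d-\binom{p+d-2}d$. Thus $N_{2,p}=2p+1$ and $N_{3,p}=(p+1)^2$.

Suppose that weights $\omega_{xy}$, $y\in X_x\cup\Gamma_x$, satisfy
$$
v(x)=\sum_y\omega_{xy}\,v(y)\qquad\forall v\in\mathbb{QT}^p_0(x).\tag{5.1}
$$
Choose any $v_f\in\mathbb{QT}^p_f(x)$. The scheme is
$$
U(x)-\sum_{y\in X_x}\omega_{xy}U(y)=\sum_{y\in\Gamma_x}\omega_{xy}\,g(y)+v_f(x)-\sum_y\omega_{xy}v_f(y),\qquad x\in X.\tag{5.2}
$$
By (5.1), the right-hand side does not depend on the choice of $v_f$.

**Theorem 5.1 (M-matrix schemes of any order).** There is $h_0>0$, depending on $p$, $\Omega$ and the coefficients, such that the following holds on every cloud of spacing $h\le h_0$.

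(i) At each node there are nonnegative weights satisfying (5.1), of which at most $N_{d,p}$ are nonzero.

(ii) For any nonnegative weights satisfying (5.1), the matrix of (5.2) is a nonsingular M-matrix. If $\sigma=f=0$, then $\min g\le U\le\max g$.

(iii) For any such weights, if the solution $u$ has an extension with bounded continuous derivatives up to order $p+1$, then
$$
\|u-U\|_X\le C_p\,h^{p-1}\|u\|_{C^{p+1}(\overline\Omega)}.
$$

*Proof.* **Positive weights.** Let $v\in\mathbb{QT}^p_0(x)$. The patch contains a ball of radius $r_\star H$, so equivalence of norms gives $|D^kv|\le C_pH^{-k}\|v\|_{D_x}$ on $B_{H/r_\star}(x)$. The derivatives of $v$ of order $p+1$ vanish. Hence $|D^{p-1}\mathcal Lv|\le C_pH^{-p}\|v\|_{D_x}$ on this ball.

The Taylor polynomial of $\mathcal Lv$ of degree $p-2$ at $x$ is zero. Therefore, on $D_x$,
$$
H^2\mathcal L^+v\ge H^2\mathcal Lv\ge-C_pH\|v\|_{D_x}.
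$$
Choose $h_0$ so that $C_pH\le p^{-\gamma_2}$. By Corollary 2.3, every $v\in\mathbb{QT}^p_0(x)$ that is nonnegative on $X_x\cup\Gamma_x$ is nonnegative at $x$. By Farkas' lemma, evaluation at $x$ is a nonnegative combination of the evaluations at these points, as functionals on $\mathbb{QT}^p_0(x)$. Carathéodory's theorem for cones reduces the number of terms to at most $N_{d,p}$.

**Stability.** Define $\psi$ by (4.3), but with
$$
\vartheta:=\frac{\mathcal L\phi(x)}{2\operatorname{tr}K(x)+\sigma(x)H^2/8}.
$$
Then $c\le\vartheta\le C$ and $\mathcal L\psi(x)=0$. By fact 2, applied with right-hand side $-\mathcal L\psi$, there is $r\in\mathbb P^p$ with zero Cauchy data such that $v:=\psi+r\in\mathbb{QT}^p_0(x)$. The coefficients of $r$ in powers of $z-x$ are bounded by $C_p$. Those of degree at most two vanish, because $\mathcal L\psi(x)=0$. Thus $|r|\le C_pH^3$ on $\overline{D_x}$.

For small $h$ we obtain, as in Lemma 4.2, that $v\ge\phi$ on $X_x$, $v\ge\frac12$ on $\overline{D_x}$, and $v(x)\le\phi(x)-cH^2$. Inserting $v$ in (5.1) gives
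$$
\sum_{y\in X_x}\omega_{xy}\phi(y)\le\phi(x)-cH^2,\qquad\sum_y\omega_{xy}\le C.\tag{5.3}
$$
The matrix of (5.2) is $I-W$, where $W\ge0$ has norm at most $1-cH^2$ with respect to $\|\cdot\|_\phi$. So $I-W$ is a nonsingular M-matrix, and its inverse has maximum norm at most $CH^{-2}$.

If $\sigma=f=0$, the constants belong to $\mathbb{QT}^p_0(x)$ and the weights sum to one. Applying $(I-W)^{-1}\ge0$ to the equations for $\max g-U$ and $U-\min g$ proves the bounds on $U$.

**Consistency.** By fact 1 we may take $v_f=\mathsf T^p_xu$. With $e:=u-\mathsf T^p_xu$, equation (5.2) gives
$$
\big((I-W)(u-U)\big)(x)=-\sum_y\omega_{xy}\,e(y).
$$
By (5.3) and Taylor's theorem, the right-hand side is at most $C_pH^{p+1}\|u\|_{C^{p+1}}$ in modulus. The bound on $(I-W)^{-1}$ completes the proof. ∎

**Remark 5.2 (The stencil size is generically optimal).** Let $n<N_{d,p}$. Evaluation at $x$ is a nonzero functional on $\mathbb{QT}^p_0(x)$. We can therefore choose $n$ further points, one at a time, so that the $n+1$ evaluations are linearly independent. Independence means that a polynomial in the $n$ points does not vanish, so it holds for almost every choice of them. For such points (5.1) has no solution, even with weights of both signs.

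**Remark 5.3 (Dominant advection).** The threshold $h_0$ depends on the ratio of advection to diffusion. On arbitrary clouds some such restriction is unavoidable. For $\mathcal L=-\varepsilon\Delta+\partial_1$, the space $\mathbb{QT}^p_0(x)$ contains the constants and
$$
v(z)=(z_2-x_2)^2+2\varepsilon(z_1-x_1).
$$
If all stencil points satisfy $(y_2-x_2)^2>2\varepsilon|y_1-x_1|$, then $v$ is positive on the stencil and vanishes at $x$. No nonnegative weights can then satisfy (5.1).

## 6 Conclusions and future developments

For uniformly elliptic equations, monotonicity places no limit on the order of convergence once accuracy is required only on approximate solutions. This holds for linear, Bellman and Isaacs equations, on scattered nodes and up to a Lipschitz boundary. One and the same scheme converges to nonsmooth viscosity solutions and attains high order on smooth ones.

The results are theoretical, and we have not tested the schemes numerically. The exponents $\gamma_1$ and $\gamma_2$ given by the proofs are large and surely not optimal. Finding the smallest admissible stencil radius is the main step towards an efficient implementation. For linear problems, one can enlarge each stencil until the linear program (5.1) with $\omega_{xy}\ge0$ becomes feasible.

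Degenerate equations and the advection-dominated limit are not covered. Remark 5.3 suggests that they require stencils or nodes adapted to the operator. A space–time version for parabolic equations is another natural extension.

## A Propagation of positivity

Let $\nu:=d\Lambda/\lambda$. For $K\in\mathcal K$ and $z\ne0$,
$$
K:D^2|z|^{-\nu}=\nu|z|^{-\nu-2}\Big((\nu+2)\frac{Kz\cdot z}{|z|^2}-\operatorname{tr}K\Big)\ge2\lambda\nu|z|^{-\nu-2}.\tag{A.1}
$$

**Lemma A.1.** For each $M\ge2$ there is $c_M\in(0,1)$, depending only on $M$ and $\nu$, with the following property. Let $D$ be open, $v\in C^2(\mathbb R^d)$ and $m>0$. Suppose that

- $\mathcal Pv\ge0$ and $v\ge0$ in $D\cap B_{2M\rho}(y)$;
- $v\ge m$ on $\overline B_\rho(y)$ and on $\partial D\cap B_{2M\rho}(y)$.

Then $v\ge c_Mm$ on $D\cap\overline B_{M\rho}(y)$.

*Proof.* On $G:=D\cap\{\rho<|z-y|<2M\rho\}$, compare $v$ with
$$
b(z):=m\,\frac{|z-y|^{-\nu}-(2M\rho)^{-\nu}}{\rho^{-\nu}-(2M\rho)^{-\nu}}.
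$$
We have $v\ge b$ on $\partial G$. At an interior minimum of $v-b$ we would have $D^2v\ge D^2b$, and so $\mathcal Pv<0$ by (A.1). Hence $v\ge b$ in $G$. Take for $c_M$ the value of $b/m$ at $|z-y|=M\rho$. ∎

The case $M=2$ gives the following *chain step*. If $v\ge0$ and $\mathcal Pv\ge0$ in $B_{4\rho}(y)$, and $\overline B_{\rho'}(y')\subset\overline B_{2\rho}(y)$, then
$$
\min_{\overline B_{\rho'}(y')}v\ge c_2\min_{\overline B_\rho(y)}v.\tag{A.2}
$$

**Lemma A.2.** There are $c_*\in(0,1)$ and $\gamma\ge1$, depending only on $d,\lambda,\Lambda,r_\star$, such that the following holds. Let $D=D_x$ be a patch, rescaled so that $H=1$. Let $0<\rho\le r_\star$ and $0<\tau\le\min\{1,\varrho(x)\}$. Suppose that $v\in C^2(\mathbb R^d)$ satisfies

- $\mathcal Pv\ge0$ and $v\ge-c_*\rho^\gamma$ in $D$;
- $v\ge0$ on $\partial D\cap B_1(x)$;
- $v\ge1$ on a ball of radius $\rho$ contained in $D$.

Then $v(x)\ge c_*(\rho\tau)^\gamma$.

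*Proof.* **Step 1: interior bound.** Let $\tilde v\ge0$ and $\mathcal P\tilde v\ge0$ in $D$. Let $B_\rho(z)$ and $B_{\rho'}(z')$ lie in $D$, with $\rho,\rho'\le r_\star$. Put $\rho_t:=\frac14((1-t)\rho+tr_\star)$.

By (2.3), $B_{4\rho_t}(z_t)\subset D$. The step (A.2) passes from $\overline B_{\rho_t}(z_t)$ to $\overline B_{\rho_{t'}}(z_{t'})$ whenever $|t'-t|\le r_\star\rho_t/4$. Since $4\rho_t\ge\max\{\rho,tr_\star\}$, we get from $t=0$ to $t=1$ in at most $C(1+\log(1/\rho))$ steps. In the same way we get from $o$ to $z'$ in at most $C(1+\log(1/\rho'))$ steps. Thus, for some $\gamma'>0$,
$$
\tilde v(z')\ge c\,(\rho\rho')^{\gamma'}\inf_{B_\rho(z)}\tilde v.\tag{A.3}
$$

**Step 2: halving the scale.** For $0<r\le1$ and a parameter $\delta>0$, set
$$
D(r):=D\cap B_r(x),\qquad A(r):=\{z\in D(r)\mid\varrho(z)\ge\delta r\}.
$$
For $m>0$, consider the statement
$$
\mathsf P(r,m):\qquad v\ge m\ \text{ on }A(r),\qquad v\ge-am\ \text{ on }D(r).
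$$
We show that $a,\delta\in(0,1)$ can be chosen so that $\mathsf P(r,m)$ implies $\mathsf P(r/2,am)$.

Fix an integer $M\ge1+4/r_\star^2$, put $a:=\frac12c_2^{8M}$, and let $\delta\le1/(6M)$. For $z\in D$, let $z^*:=z_t$ with $t=2\delta r/r_\star$. By (2.3),
$$
\varrho(z^*)\ge2\delta r,\qquad|z^*-z|\le(M-1)\delta r.
$$
So $\overline B_{\delta r}(z^*)\subset A(r)$ whenever $|z-x|<r-M\delta r$.

Let $z\in A(r/2)$. By (2.3), $\varrho\ge\delta r/2$ on the segment from $z^*$ to $z$. Apply (A.2) to $v+am$ along this segment, with balls of radius $\delta r/8$. At most $8M$ steps are needed, and all the enlarged balls lie in $D(r)$. Therefore $v(z)+am\ge c_2^{8M}m=2am$. This is the first part of $\mathsf P(r/2,am)$.

Next suppose that $v\ge-\mu$ on $D(s)$, with $\mu>0$ and $s\le r$. Let $z\in D(s-3M\delta r)$. Then $B_{2M\delta r}(z^*)\subset B_s(x)$. Moreover $v+\mu\ge\mu$ on $\overline B_{\delta r}(z^*)\subset A(r)$ and on $\partial D\cap B_s(x)$. Lemma A.1, applied to $v+\mu$, gives $v(z)\ge-(1-c_M)\mu$.

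Start from $s=r$ and $\mu=am$, and repeat this $n:=\lfloor1/(6M\delta)\rfloor$ times. We obtain $v\ge-(1-c_M)^nam$ on $D(r/2)$. Since $a$ does not depend on $\delta$, we can fix $\delta$ so small that $(1-c_M)^n\le a$. This gives the second part of $\mathsf P(r/2,am)$.

**Step 3: conclusion.** Put $\gamma:=\max\{1,\gamma',\log_2(1/a)\}$. Apply (A.3) to $\tilde v=v+c_*\rho^\gamma$, with $\rho'=\delta$. It gives $\tilde v\ge2m$ on $A(1)$, where $m=c'\rho^\gamma$ and $c'\in(0,1)$ is independent of $c_*$. Choose $c_*:=ac'$. Then $\mathsf P(1,m)$ holds, and Step 2 gives $\mathsf P(2^{-k},a^km)$ for all $k\ge0$.

Let $k$ be the least nonnegative integer with $2^{-k}\le\tau$. Then $x\in A(2^{-k})$ and $a^k\ge a\tau^\gamma$. Hence
$$
v(x)\ge a^km\ge c_*(\rho\tau)^\gamma.\qquad∎
$$
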